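\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Inc}{Inc}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Ac}{{\mathcal A}}
\newcommand{\Ic}{{\mathcal I}}
\newcommand{\Jc}{{\mathcal J}}
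\newcommand{\Nc}{{\mathcal N}}
\newcommand{\Zc}{{\mathcal Z}}

\begin{document}

\title{Projective dimension of invariant chains of ideals is linear up to a bounded error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Le, Nagel, Nguyen, and R\"omer conjectured that the projective dimension is eventually a linear function along every chain of homogeneous ideals that is invariant under the infinite symmetric group or the monoid of increasing functions. We prove this conjecture up to a bounded error, for all such chains, any number of rows of variables, and any field. The slope is an integer, and the result extends to finitely generated graded OI-modules. For one row of variables we reach the same conclusion for the Castelnuovo--Mumford regularity.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field, fix $c\ge1$, and let $R_n=K[x_{k,j}\mid k\in[c],\ j\in[n]]$ be the polynomial ring in the entries of a $c\times n$ matrix. A chain of ideals $\Ic=(I_n)_{n\ge1}$ with $I_n\subseteq R_n$ is \emph{$\Inc$-invariant} if $\pi(I_m)\subseteq I_n$ for every strictly increasing map $\pi\colon[m]\to[n]$, where $\pi(x_{k,j})=x_{k,\pi(j)}$. It is \emph{$\Sym$-invariant} if this holds for all injective maps. By the equivariant version of Hilbert's basis theorem \cite{AH,Co,HS}, such a chain is determined by finitely many polynomials. One therefore expects the invariants of $I_n$ to depend on $n$ in a simple way, and this is known for the Hilbert series and the codimension \cite{Na,NR17}.

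Free resolutions are much less understood. The syzygies of $I_n$ stabilize in each fixed homological degree \cite{NR19}, but this says nothing about the end of the resolution, which moves with $n$. The central prediction about that part is due to Le, Nagel, Nguyen, and R\"omer \cite{LNNR1,LNNR2}; see \cite{Na} for its extension to OI-modules.

\begin{conj}\label{conj}
Let $\Ic=(I_n)_{n\ge1}$ be a nonzero $\Sym$- or $\Inc$-invariant chain of proper homogeneous ideals. Then
\begin{enumerate}
\item $\pd I_n$ agrees with a linear function of $n$ for $n\gg0$;
\item $\reg I_n$ agrees with a linear function of $n$ for $n\gg0$.
\end{enumerate}
\end{conj}

Linear lower bounds for $\pd I_n$ and linear upper bounds for $\reg I_n$ are given in \cite{LNNR1,LNNR2}. Most sharper results concern special ideals with $c=1$. Murai \cite{Mu} settles the conjecture for $\Sym$-invariant monomial ideals; see also \cite{Ra}. For $\Inc$-invariant monomial ideals, Le and Nguyen \cite{LN} prove (i) when the chain is saturated and show that $\reg I_n/n$ converges. Edge ideals are treated in \cite{HHLNN,HNT}, and $\mathrm{GL}$-invariant ideals in positive characteristic in \cite{Ga}. We know of no published proof that $\pd I_n/n$ converges in general.

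The purpose of this paper is to prove the following.

\begin{thm}\label{thm_main}
Let $\Ic=(I_n)_{n\ge1}$ be a nonzero $\Inc$-invariant chain of proper homogeneous ideals.
\begin{enumerate}
\item For any $c$, there is an integer $b$ with $0\le b\le c$ such that
\[
\pd I_n=bn+O(1).
\]
\item If $c=1$, there is an integer $a\ge0$ such that $\reg I_n=an+O(1)$.
\end{enumerate}
\end{thm}

Part (i) is the main result. It covers $\Sym$-invariant chains, and we prove it for all finitely generated graded OI-modules (Theorem~\ref{thm_pd}). The slope $b$ is the largest projective dimension in a family of graded quotients of $K[x_1,\dots,x_c]$ attached to the chain. Part (ii) is a short complement that removes the monomial hypothesis from the asymptotic theorem of \cite{LN}. We do not claim that the bounded terms are eventually constant, and we leave regularity open for $c\ge2$.

Initial ideals only bound $\pd I_n$ from above, and the difficulty is to control the cancellations. We do this with mapping cones that involve only the given module, and use three ingredients. First, every finitely generated module satisfies a linear recurrence at the level of complexes (Theorem~\ref{thm_rec}). Second, cones formed at the left end of the matrix commute with cones formed at its right end. This reduces the problem to \emph{pure} complexes, which satisfy a recurrence of order one and are built from tensor powers. Third, a padding argument (Lemma~\ref{lem_pad}) turns a lower bound that holds somewhere near $n$ into one that holds at $n$ itself.

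Several tools have earlier sources. The filtration behind Theorem~\ref{thm_rec} is modeled on the one used for Hilbert series in \cite{Na,NR17}. Shift functors and their cones come from the theory of FI-modules \cite{CE}. The idea of reading asymptotic invariants from basic pieces of a derived category appears in \cite{Ga,SS}. Our operators $c_{a,w}$ are the usual local coordinates on a Hilbert scheme \cite{HaS}. Lemma~\ref{lem_fill} is a linear analogue of the construction of degeneracies in \cite{RS}.

Section~\ref{sec_prelim} fixes notation. Recurrences and pure complexes are studied in Section~\ref{sec_pure}. The two parts of Theorem~\ref{thm_main} are proved in Sections~\ref{sec_pd} and~\ref{sec_reg}, and Section~\ref{sec_prob} lists some questions. The proof of the padding lemma is deferred to the Appendix.

\section{Preliminaries}\label{sec_prelim}

Betti numbers do not change under field extensions, so we assume that $K$ is algebraically closed.

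\subsection{Invariant chains and OI-modules}
Let $A=K[x_1,\dots,x_c]$ with the standard grading. We identify $R_n$ with $A^{\otimes n}$ and call the tensor factors \emph{columns}.

A \emph{graded OI-module} $M$, or simply a \emph{module}, consists of graded $R_n$-modules $M_n$ for $n\ge0$ and degree-preserving linear maps $\pi_*\colon M_m\to M_n$ for all strictly increasing $\pi\colon[m]\to[n]$. These maps are functorial in $\pi$ and satisfy $\pi_*(gx)=\pi(g)\pi_*(x)$. The index $n$ is the \emph{width}.

The free module $F^e$ has $F^e_n=\bigoplus_{\pi\colon[e]\to[n]}R_n$. A module is \emph{finitely generated} if it is a quotient of a finite direct sum of degree shifts of such modules. By \cite{NR19}, every submodule of a finitely generated module is finitely generated. In particular, an $\Inc$-invariant chain of homogeneous ideals, with $I_0=0$, is a finitely generated submodule of $F^0$.

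Unless stated otherwise, a \emph{complex} is a bounded complex $X$ of modules such that the terms of each $X_n$ are bounded below in degree and have finite-dimensional graded pieces. Finite generation is not assumed.

\subsection{Shifts and cones}
The \emph{left shift} $\Sigma M$ has $(\Sigma M)_n=M_{1+n}$, where $R_n$ and the increasing maps act on the last $n$ columns. The \emph{right shift} $\Sigma'M$ uses the first $n$ columns instead. Embedding $[n]$ as the last $n$ elements of $[q+n]$ and multiplying in the new columns gives a morphism $A^{\otimes q}\otimes M\to\Sigma^qM$, called \emph{insertion}.

\begin{defn}
Let $U$ be a nonnegatively graded vector space with finite-dimensional graded pieces, and let $\varphi\colon U\to A^{\otimes q}$ be a degree-preserving linear map. The \emph{left operation} $\partial_\varphi$ is
\[
\partial_\varphi X=\Cone(U\otimes X\longrightarrow\Sigma^qX),
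\]
where the map is $\varphi$ followed by insertion. The \emph{right operation} $\partial'_\varphi$ is defined symmetrically.
\end{defn}

Operations preserve quasi-isomorphisms and exact triangles, and they commute with tensoring by graded vector spaces. Moreover,
\begin{equation}\label{eq_commute}
\partial_\varphi\partial'_\psi X\cong\partial'_\psi\partial_\varphi X,
\end{equation}
because both sides are the total complex of the same commutative square.

A \emph{staircase} is the span $W\subseteq A$ of the monomials outside a monomial ideal. Thus $W=0$ or $1\in W$. We write $\partial_W$ for the operation given by the inclusion $W\subseteq A$. It equals $\Sigma$ if $W=0$, and we denote it by $\Delta$ if $W=K\cdot1$.

\subsection{Weight functions}
Let $h_nX$ be the Koszul complex of $X_n$ with respect to the variables of $R_n$. For a module $M$ one has $H_i(h_nM)=\Tor_i^{R_n}(M_n,K)$. A \emph{weight function} is a function
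\[
\lambda(i,j)=\alpha i-\beta j\qquad\text{with an integer }\alpha\ge1\text{ and }\beta\in\{0,1\}.
\]
Given $\lambda$, a complex $X$, and a graded quotient $Z$ of $A$, set
\begin{align*}
\|X\|_n&=\max\{\lambda(i,j)\mid H_i(h_nX)_j\ne0\},\\
\lambda(Z)&=\max\{\lambda(i,j)\mid \Tor_i^A(Z,K)_j\ne0\},
\end{align*}
with $\max\emptyset=-\infty$. For $\lambda(i,j)=i$ we get $\|M\|_n=\pd M_n$. For an integer $\mu$, we call $X$ \emph{$\mu$-bounded} if $\|X\|_n-\mu n$ is bounded above.

\begin{lem}\label{lem_shift}
One has $\|\Sigma X\|_n\le\|X\|_{n+1}$ and $\|\Sigma'X\|_n\le\|X\|_{n+1}$. Hence left and right operations preserve $\mu$-boundedness.
\end{lem}

\begin{proof}
The complex $h_n\Sigma X$ consists of graded $A$-modules that are bounded below, and its Koszul complex over $A$ is $h_{n+1}X$. So its minimal free resolution over $A$ has terms $A\otimes H_i(h_{n+1}X)$. As $\beta\ge0$, the first inequality follows, and the second is symmetric. Finally, $\|\partial_\varphi X\|_n\le\max\{\|X\|_{n+q},\|X\|_n+\alpha\}$, and likewise for $\partial'_\varphi$.
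\end{proof}

\section{Recurrences and pure complexes}\label{sec_pure}

In this section we establish the following recurrence and then analyze recurrences of order one.

\begin{thm}\label{thm_rec}
For every finitely generated module $M$ there are staircases $W_1,\dots,W_r$ such that $\partial_{W_r}\cdots\partial_{W_1}M$ is acyclic.
\end{thm}

\begin{proof}
Say that $(W_1,\dots,W_r)$ \emph{kills} a module $N$ if $\partial_{W_r}\cdots\partial_{W_1}N$ is acyclic. Say that it \emph{strongly kills} $N$ if every sequence containing it as a subsequence kills $N$. The modules killed by a fixed sequence are closed under degree shifts, extensions, and increasing unions. If each of finitely many modules is strongly killed by some sequence, then the concatenated sequence strongly kills all of them. It therefore suffices to find a sequence that strongly kills a given quotient $N$ of $F^e$. By induction on $e$ and Noetherian induction, we may assume this is done for all quotients of $F^{e-1}$ and all proper quotients of $N$.

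Order the monomials of $A$ degree-lexicographically. Let $N^\circ$ be a finitely generated module and $L\subseteq A\otimes N^\circ$ an $A$-stable submodule. For a monomial $a$ set
\[
L_a=\Big\{x\in N^\circ\ \Big|\ a\otimes x\in L+\sum_{a'<a}a'\otimes N^\circ\Big\}.
\]
Then $(A\otimes N^\circ)/L$ has an exhaustive increasing filtration with factors $(N^\circ/L_a)(-\deg a)$. One has $L_a\subseteq L_{a'}$ whenever $a$ divides $a'$. Only finitely many distinct $L_a$ occur, since otherwise Dickson's lemma would give an infinite strictly increasing chain of submodules of $N^\circ$.

We apply this twice. Since $\Sigma F^e=(A\otimes F^e)\oplus(A\otimes F^{e-1})$, with $F^{-1}=0$, the cokernel of the insertion $A\otimes N\to\Sigma N$ is a quotient of $A\otimes F^{e-1}$ by an $A$-stable submodule. Next let $L$ be the kernel of the insertion, and let $W$ be the staircase spanned by the monomials $a$ with $L_a=0$. Comparing filtrations, we obtain an exact sequence
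\[
0\to W\otimes N\to\Sigma N\to N'\to0.
\]
Here $N'$ is built, by extensions and increasing unions, from degree shifts of finitely many modules, each a proper quotient of $N$ or a quotient of $F^{e-1}$. So some sequence $\omega$ strongly kills $N'$.

We show by induction on its length that every sequence $\eta=(W',\eta')$ containing $(W,\omega)$ kills $N$. If $W'=W$, then $\partial_WN$ is quasi-isomorphic to $N'$ and $\eta'$ contains $\omega$. Otherwise $\eta'$ contains $(W,\omega)$. It then kills $N$ and $N'$, hence also $\Sigma N$ and $\partial_{W'}N$.
\end{proof}

Fix a staircase $W$. For a module $H$ and $x\in H_0$, let $[a_1|\cdots|a_n|x]\in H_n$ be the image of $a_1\otimes\cdots\otimes a_n\otimes x$ under insertion.

\begin{defn}
A module $H$ is \emph{$W$-pure} if insertion $W^{\otimes n}\otimes H_0\to H_n$ is bijective for all $n$. It is \emph{$W$-pure up to width $q$} if this holds for $n\le q$. A complex $X$ is \emph{$W$-pure} if its homology modules are. This is equivalent to the acyclicity of $\partial_WX$, and also to that of $\partial'_WX$.
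\end{defn}

Let $H$ be $W$-pure up to width $2$. For monomials $a\in A$ and $w\in W$ define operators $c_{a,w}$ on $H_0$ by $[a|x]=\sum_w[w|c_{a,w}x]$. The operator $c_{a,w}$ has degree $\deg a-\deg w$. Applying a map $[1]\to[n]$ and multiplying in the other columns yields
\begin{equation}\label{eq_expand}
[a_1|\cdots|a|\cdots|a_n|x]=\sum_w[a_1|\cdots|w|\cdots|a_n|c_{a,w}x].
\end{equation}
Expanding $[a|a'|x]$ in the two possible orders shows that \emph{the operators $c_{a,w}$ commute}. By \eqref{eq_expand}, if $V$ is a quotient of two graded subspaces of $H_0$ stable under the operators, then $W^{\otimes n}\otimes V$ is a subquotient of the $R_n$-module $H_n$, as long as $H$ is pure up to width $n$.

Suppose that $H_0$ is bounded below. Let $G_k\subseteq H_0$ consist of the elements killed by all products of $k$ operators of negative degree. The subspaces $G_k$ are stable and exhaust $H_0$. The graded pieces of the quotients $G_k/G_{k-1}$ are called the \emph{layers} of $H$. They are stable subquotients, on which all operators of nonzero degree vanish.

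\begin{lem}\label{lem_layers}
Let $H$ be $W$-pure up to width $\max\{2,n\}$, with $H_0$ bounded below.
\begin{enumerate}
\item If $\Tor_p^{R_n}(H_n,K)_j\ne0$, then $\Tor_p^{R_n}(W^{\otimes n}\otimes V,K)_j\ne0$ for some layer $V$.
\item Let $E$ be a commutative algebra of endomorphisms of a layer $V$ that contains the $c_{a,w}$. Then $a\mapsto\sum_wc_{a,w}\otimes w$ makes $\Ac=E\otimes W$ a graded quotient ring of $E\otimes A$, and $W^{\otimes n}\otimes V\cong\Ac^{\otimes_En}\otimes_EV$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Koszul homology commutes with increasing unions, so we may replace $H_0$ by some $G_k/G_{k-1}$. There the elements of degree at least $d$ form a stable subspace for each $d$. The Koszul complex in degree $j$ involves only the finitely many layers of degree at most $j$.

(ii) Multiplying the expansion of $[a|x]$ by a monomial $a'$ gives $c_{a'a,w'}=\sum_wc_{a'w,w'}c_{a,w}$. Hence the kernel of $E\otimes A\to\Ac$ is an ideal. The isomorphism follows from \eqref{eq_expand}.
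\end{proof}

A \emph{$W$-quotient} over a field $\kappa\supseteq K$ is a graded quotient ring $Z$ of $\kappa\otimes A$ in which the monomials of $W$ form a basis. Its \emph{coordinates} $c_{a,w}(Z)$ are defined by $a=\sum_wc_{a,w}(Z)w$ in $Z$. They vanish unless $\deg a=\deg w$.

Let $H$ be $W$-pure, with $H_0$ bounded below and of finite dimension in each degree. Then each layer has a composition series with one-dimensional factors. By Lemma~\ref{lem_layers}(ii), such a factor contributes $Z^{\otimes n}(-d)$ to $H_n$, for a $W$-quotient $Z$ over $K$. We call these $Z$ the \emph{points} of $H$. Their coordinates are the joint eigenvalues of the operators of degree zero on the graded pieces of $H_0$. The points of a pure complex are those of its homology modules. A pure complex without points is acyclic.

Call a polynomial $f$ in the symbols $c_{a,w}$ \emph{admissible} if it involves only symbols of degree zero, or is a single symbol of positive degree. Choose a list $(a_1,w_1),\dots,(a_q,w_q)$, with repetitions allowed, such that
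\[
f=\sum_{S\subseteq[q]}\gamma_S\prod_{l\in S}c_{a_l,w_l}\qquad(\gamma_S\in K).
\]
Let $u=w_1\otimes\cdots\otimes w_q$, and let $g=\sum_S\gamma_Sg_S$, where $g_S$ arises from $u$ by replacing $w_l$ with $a_l$ for $l\in S$. Let $U_f$ be the space $W^{\otimes q}$ with the degree of $u$ raised by that of the operator $f$. Define $U_f\to A^{\otimes q}$ by sending $u$ to $g$ and fixing the other monomials. We denote the resulting operations by $\partial_f$ and $\partial'_f$. They are defined on all complexes, pure or not.

\begin{lem}\label{lem_cut}
Let $f$ be admissible.
\begin{enumerate}
\item If $H$ is $W$-pure up to width $\max\{2,q\}$, then $U_f\otimes H_0\to H_q$ is bijective if and only if $f$ acts bijectively on $H_0$.
\item If $X$ is a $W$-pure complex, then so is $\partial'_fX$, and its points are the points $Z$ of $X$ with $f(Z)=0$. On its homology, $f$ acts nilpotently, as does every polynomial in the operators that acts nilpotently on the homology of $X$.
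\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq_expand}, the $u$-component of $[g|x]$ is $fx$. So the map in (i) is triangular, with diagonal entries $f,1,1,\dots$. This proves (i).

In (ii), purity follows from \eqref{eq_commute}. The operators are endomorphisms of each pure module $H_i(X)$, and the same triangular form gives, up to degree shifts, exact sequences
\[
0\to\Coker(f|H_i(X))\to H_i(\partial'_fX)\to\Ker(f|H_{i-1}(X))\to0.
\]
These yield the nilpotency assertions. They also show that each point of $\partial'_fX$ is a point of $X$ at which $f$ vanishes.

Conversely, let $Z$ be a point of $H_i(X)$ with $f(Z)=0$. Take the lowest degree in which the generalized eigenspace of $Z$ in width $0$ is nonzero. This eigenspace is not contained in the image of $f$, because $f$ either is nilpotent on it or has positive degree. Thus $Z$ is a point of the cokernel.
\end{proof}

Every point produces Koszul homology in high homological degree.

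\begin{lem}\label{lem_lower}
Let $Z\ne0$ be a point of a $W$-pure complex $X$. Let $b=\pd_AZ$, and suppose $\Tor_b^A(Z,K)_j\ne0$. Then a composite of right operations turns $X$ into a $W$-pure complex $X'$ for which there are integers $i',j'$ with
\[
H_{nb+i'}(h_nX')_{nj+j'}\ne0\quad\text{for all }n.
\]
\end{lem}

\begin{proof}
Write $Z=A/J$, with $J$ generated in degrees at most $D$. Apply $\partial'_f$ successively for the finitely many polynomials
\[
f=c_{a,w}-c_{a,w}(Z),\qquad\deg w\le\deg a\le D.
\]
By Lemma~\ref{lem_cut}, the result $X'$ is pure, has $Z$ as a point, and all these $f$ act nilpotently on its homology. The ideal of any point of $X'$ contains the generators of $J$ and has the same Hilbert function as $J$. So $Z$ is the only point.

Let $H=H_{i'}(X')$ be the highest nonzero homology module. An element of lowest degree in $H_0$ is killed by the operators of negative degree. Multiplying it by a suitable product of the above $f$, we find a homogeneous $x\ne0$, say of degree $j'$, that is killed by these operators and by all the $f$. Then the generators of $J$ annihilate $[1|x]$. Therefore $x$ generates a pure submodule of $H$ with components $Z^{\otimes n}(-j')$.

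By Lemma~\ref{lem_layers} and the K\"unneth formula, a pure module with no point other than $Z$ has $\Tor_p^{R_n}(-,K)=0$ in width $n$ for $p>nb$. Applying this to the quotient of $H$ by that submodule gives an injection
\[
\Tor_b^A(Z,K)^{\otimes n}(-j')\hookrightarrow\Tor_{nb}^{R_n}(H_n,K).
\]
In the spectral sequence $\Tor_p^{R_n}(H_i(X')_n,K)\Rightarrow H_{p+i}(h_nX')$, all terms with $p>nb$ or $i>i'$ vanish. Hence the term $(p,i)=(nb,i')$ survives.
\end{proof}

\section{Projective dimension}\label{sec_pd}

Throughout this section, $M$ is a finitely generated module and $W_1,\dots,W_r$ are as in Theorem~\ref{thm_rec}. Set $X_0=M$ and $X_k=\partial_{W_k}X_{k-1}$, so that $X_r$ is acyclic. Consider, for $1\le k\le r$, all $W_k$-pure complexes that are obtained from $X_{k-1}$ by a composite of right operations. Let $\Zc$ be the set of their nonzero points.

We prove the following result, which gives Theorem~\ref{thm_main}(i) when $M=\Ic$.

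\begin{thm}\label{thm_pd}
If $M_n\ne0$ for infinitely many $n$, then $\Zc\ne\emptyset$ and
\[
\pd M_n=bn+O(1),\qquad\text{where }\ b=\max\{\pd_AZ\mid Z\in\Zc\}.
\]
\end{thm}

\begin{ex}
Let $c=1$ and $M_n=R_n/\langle x_i-x_j\mid i,j\in[n]\rangle$. One can take $W_1=K\cdot1$ and $W_2=0$. The module $\Sigma'M$ is $W_1$-pure. It equals $K[x]$ in width $0$, where $c_{x,1}$ is multiplication by $x$. So $\Zc=\{K\}$ and $b=1$, in agreement with $\pd M_n=n-1$.
\end{ex}

We begin with the upper bound. Over any field, the graded Betti numbers of a homogeneous ideal are at most those of the lexicographic ideal with the same Hilbert function \cite{Pa}. Hence for each staircase $W$ there is a number $D_W$ such that all $W$-quotients, over all fields $\kappa\supseteq K$, have $\Tor_p(Z,\kappa)_j=0$ for $j>D_W$.

Fix a weight function $\lambda$ and an integer $\mu$. A \emph{certificate} for $W$ is a polynomial $f$ in the symbols of degree zero such that every $W$-quotient $Z$ with $f(Z)\ne0$, over any field, satisfies $\lambda(Z)\le\mu$.

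\begin{lem}\label{lem_cert}
There are finitely many certificates $f_1,\dots,f_s$ for $W$ such that every $W$-quotient $Z$ over $K$ with $\lambda(Z)\le\mu$ has $f_l(Z)\ne0$ for some $l$.
\end{lem}

\begin{proof}
In degrees at most $D_W$, the Koszul differentials of a $W$-quotient are matrices whose entries are linear in a fixed finite set of coordinates. Suppose $\lambda(Z)\le\mu$. Then the Koszul complex of $Z$ is exact at each position $(p,j)$ with $j\le D_W$ and $\lambda(p,j)>\mu$. At each such position choose, for both adjacent differentials, a minor of maximal size that is nonzero at $Z$. The product $f_Z$ of these minors is a certificate. Finitely many of the $f_Z$ generate the same ideal as all of them, and these have the required property.
\end{proof}

\begin{lem}\label{lem_step}
Let $f$ be a certificate for $W$. If $\partial_WX$ and $\partial_fX$ are $\mu$-bounded, then so is $X$. The same holds for right operations.
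\end{lem}

\begin{proof}
By symmetry we treat left operations. Suppose that $e_n=\|X\|_n-\mu n$ is not bounded above. Then there is an infinite set $\Nc$ of integers $n$ with $e_{n+1}>e_n$, along which $e_{n+1}\to\infty$. Since $h_{n+1}X$ is the Koszul complex of $h_n\Sigma X$ over $A$, for each $n\in\Nc$ there are $p,i,j$ with
\[
\Tor_p^A(H_i(h_n\Sigma X),K)_j\ne0\quad\text{and}\quad\lambda(p+i,j)=\|X\|_{n+1}.
\]
As $0\le p\le c$, we may assume that $p$ does not depend on $n$.

Define a module $H^n$ by $H^n_k=H_i(h_n\Sigma^kX)(j)$, using the first $k$ columns. Then $\Tor_p^A(H^n_1,K)_0\ne0$. If $H^n_0$ is nonzero in degree $d$, then $\lambda(i,j+d)\le\|X\|_n$, and therefore
\begin{equation}\label{eq_record}
\lambda(p,-d)\ge\|X\|_{n+1}-\|X\|_n>\mu.
\end{equation}

The maps $W\otimes H^n_k\to H^n_{k+1}$ and $U_f\otimes H^n_0\to H^n_q$ fit into long exact sequences with the homology of $h_n\Sigma^k\partial_WX$ and $h_n\partial_fX$. By Lemma~\ref{lem_shift}, this homology has weight at most $\mu n+C_k$, with $C_k$ independent of $n$. On the other hand,
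\[
\lambda(i,j+d)=\mu(n+1)+e_{n+1}-\alpha p-\beta d.
\]
So the two maps are bijective in all degrees $d$ with $\beta d\le e_{n+1}-C'_k$, for a constant $C'_k$.

If $\beta=0$, let $H=H^n$ for one sufficiently large $n\in\Nc$. If $\beta=1$, define $H$ in width $k$ and degree $d$ by
\[
(H_k)_d=\prod_{n\in\Nc}(H^n_k)_d\Big/\bigoplus_{n\in\Nc}(H^n_k)_d.
\]
This construction is exact. Moreover, \eqref{eq_record} bounds the degrees of the $H^n_0$ from below uniformly in $n$, so the construction commutes with forming $W^{\otimes k}\otimes H^n_0$ and $U_f\otimes H^n_0$. In both cases $H$ has the following properties:
\begin{itemize}
\item $H$ is $W$-pure up to width $\max\{2,q\}$;
\item $f$ acts bijectively on $H_0$, by Lemma~\ref{lem_cut}(i);
\item $H_0$ is bounded below, and each of its degrees $d$ satisfies $\lambda(p,-d)>\mu$;
\item $\Tor_p^A(H_1,K)_0\ne0$.
\end{itemize}

By Lemma~\ref{lem_layers}(i), some layer $V$, say of degree $d$, has $\Tor_p^A(W\otimes V,K)_0\ne0$. The inverse of $f$ commutes with all operators, so it acts on $V$. Let $E$ be the algebra generated by $f^{-1}$ and the operators on $V$, and let $\Ac$ be as in Lemma~\ref{lem_layers}(ii).

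The Koszul complex of $\Ac$ in degree $-d$ is a finite complex of finite free $E$-modules. Over each residue field of $E$, the ring $\Ac$ becomes a $W$-quotient at which $f$ does not vanish. As $f$ is a certificate and $\lambda(p,-d)>\mu$, the complex becomes exact at position $p$ over that field. Over each local ring of $E$ it is thus the direct sum of a split exact complex and a minimal complex whose $p$th term is zero. So it stays exact at position $p$ after tensoring with $V$, a contradiction.
\end{proof}

The next lemma is where the two ends of the matrix interact.

\begin{lem}\label{lem_upper}
If $\lambda(Z)\le\mu$ for all $Z\in\Zc$, then $M$ is $\mu$-bounded.
\end{lem}

\begin{proof}
Call a functor $X\mapsto\partial'_WX\oplus\partial'_fX$, with $f$ a certificate for $W$, a \emph{test}. By Lemma~\ref{lem_step} and induction on the number of tests, a complex that is made acyclic by a composite of tests is $\mu$-bounded. We show by descending induction on $k$ that such a composite exists for each $X_k$. This is trivial for $k=r$.

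Suppose that $G$ is a composite of tests and $GX_k$ is acyclic. By \eqref{eq_commute},
\[
\partial_{W_k}GX_{k-1}\cong GX_k,
\]
so $GX_{k-1}$ is $W_k$-pure. It is a direct sum of complexes obtained from $X_{k-1}$ by right operations. Hence its nonzero points lie in $\Zc$, and all its points satisfy $\lambda(Z)\le\mu$.

Let $f_1,\dots,f_s$ be the certificates for $W_k$ from Lemma~\ref{lem_cert}, and apply the corresponding tests to $GX_{k-1}$ in turn. At each step the summand given by $\partial'_{W_k}$ is acyclic. By Lemma~\ref{lem_cut}(ii), a point of the final complex would be a point of $GX_{k-1}$ at which all $f_l$ vanish. There is no such point, so the final complex is acyclic.
\end{proof}

Lemma~\ref{lem_lower} gives a matching lower bound for a complex that involves $M$ in several widths. To isolate a single width we use colimits. For a complex $X$, the assignment $p\mapsto H(h_n\Sigma^pX)$ is a functor from the category of the sets $[p]$, $p\ge0$, and strictly increasing maps to bigraded vector spaces. Let $Q_n(X)$ be its colimit. The following lemma is proved in the Appendix.

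\begin{lem}\label{lem_pad}
\hfill
\begin{enumerate}
\item The functor $Q_n$ turns exact triangles into long exact sequences.
\item Assume that $\beta=1$ and that $M$ is $\mu$-bounded. Let $X=\Sigma^k\Sigma'^{\,k'}M$ and let $C$ be a constant. Then there is $q$ such that, for all $n$ and all $p\ge q$, the map
\[
H(h_n\Sigma^pX)\to Q_n(X)
\]
is surjective in every bidegree $(i,j)$ with $\lambda(i,j)\ge\mu n-C$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm_pd}]
We first apply Lemma~\ref{lem_upper} with $\lambda(i,j)=i$. If $\Zc$ were empty, we could take $\mu=-1$ and get $M_n=0$ for $n\gg0$. So $\Zc\ne\emptyset$, and taking $\mu=b$ gives $\pd M_n\le bn+O(1)$.

For the lower bound, let $j_0$ be minimal such that $\Tor_b^A(Z,K)_{j_0}\ne0$ for some $Z\in\Zc$. Put $\alpha=j_0+2$ and
\[
\lambda(i,j)=\alpha i-j,\qquad\lambda'(i,j)=(\alpha-1)i-j,\qquad\mu=\alpha b-j_0.
\]
On the union of the Betti tables of the members of $\Zc$, both weight functions attain their maximum at $(b,j_0)$. By Lemma~\ref{lem_upper}, $M$ is $\mu$-bounded for $\lambda$ and $(\mu-b)$-bounded for $\lambda'$. From now on, weights and norms refer to $\lambda$.

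Lemma~\ref{lem_lower} gives a complex $X'$, obtained from $M$ by operations and $W$-pure for some $W\ne0$, such that $\|X'\|_n\ge\mu n-O(1)$. By purity, $H(h_n\Sigma^pX')=W^{\otimes p}\otimes H(h_nX')$, and increasing maps act by inserting factors $1\in W$. So the constant functor $H(h_nX')$ is a direct summand, and $H(h_nX')$ embeds in $Q_n(X')$.

The complex $X'$ is an iterated cone of finitely many complexes $U\otimes\Sigma^k\Sigma'^{\,k'}M$, with $U$ nonnegatively graded. By Lemma~\ref{lem_pad}(i), there is a constant $C$ with the following property: for every $n$ there are $k,k'\le C$ such that $Q_n(\Sigma^k\Sigma'^{\,k'}M)$ is nonzero in some bidegree of weight at least $\mu n-C$. Choose $q$ as in Lemma~\ref{lem_pad}(ii), simultaneously for all $k,k'\le C$.

Given $N\ge q+2C$, set $n=N-q-2C$, take the corresponding $k,k'$, and let $p=N-n-k-k'$. Then $p\ge q$, so Lemmas~\ref{lem_shift} and~\ref{lem_pad}(ii) give
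\[
\|M\|_N\ge\|\Sigma^{p+k}\Sigma'^{\,k'}M\|_n\ge\mu n-C=\mu N-O(1).
\]
Thus $\Tor_i^{R_N}(M_N,K)_j\ne0$ for some $(i,j)$ with $\lambda(i,j)\ge\mu N-O(1)$. We also have $\lambda'(i,j)\le(\mu-b)N+O(1)$. Subtracting yields $i\ge bN-O(1)$.
\end{proof}

The function $\dim R_n/I_n$ is eventually linear \cite{NR17}. With the Auslander--Buchsbaum formula we obtain the following dichotomy.

\begin{cor}
Let $\Ic$ and $b$ be as in Theorem~\ref{thm_main}\textup{(i)}. Then $\depth R_n/I_n=(c-b)n+O(1)$. The Cohen--Macaulay defect $\dim R_n/I_n-\depth R_n/I_n$ is either bounded or equal to $dn+O(1)$ for a positive integer $d$.
\end{cor}

\section{Regularity}\label{sec_reg}

Let $c=1$. Let $\Jc=(J_n)_{n\ge1}$ be the chain of initial ideals of $\Ic$ for the lexicographic order with $x_1<x_2<\cdots$. It is $\Inc$-invariant by \cite[Lemma 7.1]{NR17}. For a monomial, consider its largest exponent. The minimum of this number over the monomials of $J_n$ is eventually a constant $w(\Jc)$; see \cite[Section 2.3]{LN}. Theorem~\ref{thm_main}(ii) has the following precise form.

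\begin{thm}
Let $c=1$ and let $\Ic$ be a nonzero $\Inc$-invariant chain of proper homogeneous ideals. Then $\reg I_n=(w(\Jc)-1)n+O(1)$.
\end{thm}

\begin{proof}
Write $w=w(\Jc)$. By \cite[Corollary 4.8]{LNNR2}, $\reg J_n\le(w-1)n+O(1)$, and $\reg I_n\le\reg J_n$.

Let $P_n(t)$ be the common Hilbert series of $R_n/I_n$ and $R_n/J_n$. Taking Euler characteristics in Theorem~\ref{thm_rec} gives a linear recurrence for $P_n(t)$ over $\Q(t)$ whose characteristic roots are Hilbert series of staircases. So for $n\gg0$,
\[
P_n(t)=\sum_{l}p_l(n,t)\,[l]^n,\qquad[l]=1+t+\cdots+t^{l-1},\quad[\infty]=\frac1{1-t},
\]
where the sum is finite, $1\le l\le\infty$, and $p_l\in\Q(t)[n]$.

For $n\gg0$, no monomial with all exponents less than $w$ lies in $J_n$. Fix $m$ such that $J_m$ contains a monomial with largest exponent $w$. By invariance, a monomial outside $J_n$ has fewer than $m$ exponents that are at least $w$. For $0<t<1$ this gives
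\[
[w]^n\le P_n(t)\le[w]^n\sum_{e<m}\binom ne(1-t)^{-e}.
\]
Choosing $t$ general, we see that $w$ is the largest $l$ with $p_l\ne0$. Hence the rational function $P_n(t)$ has degree $(w-1)n+O(1)$. The minimal free resolution shows that this degree is at most $\reg R_n/I_n$, which gives the lower bound.
\end{proof}

\section{Open problems}\label{sec_prob}

Regularity corresponds to the function $j-i$, which is not a weight function in our sense. Lemma~\ref{lem_shift} fails for it, because the columns removed by a shift carry elements of arbitrarily high degree. The set $\Zc$ still suggests a value for the slope.

\begin{problem}
In the situation of Theorem~\ref{thm_pd}, is $\reg M_n=an+O(1)$ with $a=\max\{\reg Z\mid Z\in\Zc\}$?
\end{problem}

The constants in Theorem~\ref{thm_pd} come from Noetherian induction and are not explicit.

\begin{problem}
Give an algorithm that computes the slope $b$ and a bound for $|\pd M_n-bn|$ from a presentation of $M$.
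\end{problem}

\section{Appendix}

Here we prove Lemma~\ref{lem_pad}. A \emph{plain module} is a functor from the category of the sets $[p]$, $p\ge0$, and strictly increasing maps to vector spaces. The free plain module $E^a$ assigns to $[p]$ the space $E^a(p)$ with basis the $a$-subsets of $[p]$. Let $d_i\colon E^a\to E^{a-1}$ delete the $i$th smallest element. Every morphism between the $E^a$ is a linear combination of composites of these maps.

\begin{lem}\label{lem_fill}
For every $m$ there are $q$ and elements $\xi_a\in E^a(q)$, $0\le a\le m$, such that $\xi_0=\emptyset$ and $d_i\xi_a=\xi_{a-1}$ for $1\le i\le a$.
\end{lem}

\begin{proof}
We work with linear combinations of finite subsets of a nonempty open interval of $\Q$. We claim that if $y_1,\dots,y_a$ are combinations of $(a-1)$-subsets with $d_iy_l=d_{l-1}y_i$ for $i<l$, then some combination $x$ of $a$-subsets has $d_ix=y_i$ for all $i$.

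This is clear for $a=1$. Let $a\ge2$. For $i<a$ write $y_i=\sum_ty_{i,t}\cdot t$, where $\cdot\,t$ adjoins a largest element $t$. For fixed $t$, the elements $y_{1,t},\dots,y_{a-1,t}$ satisfy the hypothesis in the part of the interval to the left of $t$. By induction there is $x_t$ supported there with $d_ix_t=y_{i,t}$; we take $x_t=0$ if all $y_{i,t}$ vanish. Then $x'=\sum_tx_t\cdot t$ has $d_ix'=y_i$ for $i<a$. The element $y=y_a-d_ax'$ satisfies
\[
d_iy=d_{a-1}y_i-d_{a-1}d_ix'=0\quad\text{for }i<a.
\]
So $x=x'+y\cdot t'$ works, for any $t'$ in the interval to the right of all points used.

Now construct $\xi_a$ successively from the claim, with $y_1=\cdots=y_a=\xi_{a-1}$. Identify the finitely many points used with $[q]$.
\end{proof}

We may regard $\xi_a$ as a linear combination of increasing maps $[a]\to[q]$. Its coefficients sum to $1$, and $\xi_a\circ\rho=\xi_{a'}$ for every increasing $\rho\colon[a']\to[a]$.

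\begin{proof}[Proof of Lemma~\ref{lem_pad}]
(i) It suffices to show that the colimit of plain modules preserves injections, since it is always right exact. Let $H'\subseteq H$. Every element of the colimit of $H'$ is represented by some $x\in H'(p)$. Suppose $x$ becomes zero in the colimit of $H$. Then $x$ is a finite sum of relations $\rho_*y-y$, which involve only widths at most some $m\ge p$. The maps $\xi_a\colon H(a)\to H(q)$ kill these relations, so $\xi_px=0$. But $\xi_px\in H'(q)$ has the same image as $x$ in the colimit of $H'$.

(ii) We proceed in three steps.

\emph{Step 1.} We show that there is a constant $C_1$ with
\begin{equation}\label{eq_decay}
\|(\Sigma\Delta)^sX\|_n\le\mu n+C_1-s,\qquad\|\Delta(\Sigma\Delta)^sX\|_n\le\mu n+C_1-s
\end{equation}
for all $s,n\ge0$. Let $Y_l=\Sigma'^{\,k'}X_l$ for $0\le l\le r$. These complexes are $\mu$-bounded, $Y_r$ is acyclic, and there are exact triangles
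\[
W_{l+1}\otimes Y_l\to\Sigma Y_l\to Y_{l+1}.
\]
For a composite $\omega$ of left operations put
\[
B_l(\omega)=\sup_n\big(\|\omega Y_l\|_n-\mu n\big),\qquad B(\omega)=\max_l\big(B_l(\omega)+(\alpha+1)l\big).
\]
The triangles give $B(\omega\Sigma)\le B(\omega)$. We claim that $B(\omega\Sigma\Delta)\le B(\omega)-1$, and distinguish two cases for $l<r$.

\emph{Case 1}: $W_{l+1}\ne0$. Then $\Delta Y_l$ is an extension of $Y_{l+1}$ and $(W_{l+1})_{>0}\otimes Y_l$. As $\beta=1$,
\[
B_l(\omega\Sigma\Delta)\le\max\{B_l(\omega\Sigma)-1,\ B_{l+1}(\omega\Sigma)\}.
\]

\emph{Case 2}: $W_{l+1}=0$. Then $\Sigma Y_l\cong Y_{l+1}$, and $\Delta Y_l$ is an extension of $Y_{l+1}$ and $Y_l[1]$. So
\[
B_l(\omega\Sigma\Delta)\le\max\{B_{l+1}(\omega\Sigma),\ B_{l+1}(\omega)+\alpha\}.
\]

In both cases $B_l(\omega\Sigma\Delta)+(\alpha+1)l\le B(\omega)-1$, which proves the claim. Since $X=\Sigma^kY_0$, we obtain \eqref{eq_decay} by starting from $\omega=\mathrm{id}$ and $\omega=\Delta$.

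\emph{Step 2.} Fix $n$. Replace the complex of plain modules $p\mapsto h_n\Sigma^pX$ by a graded free resolution $T$. Each basis element of $T(p)$ is labeled by a subset $\sigma\subseteq[p]$, and its differential involves only labels contained in $\sigma$.

Define the \emph{greedy sequence} $g_1<\dots<g_s$ of $\sigma$ by letting $g_1=\min\sigma$ and letting $g_{l+1}$ be the least element of $\sigma$ that is at least $g_l+2$. The sets with this greedy sequence are exactly those with
\[
\{g_1,\dots,g_s\}\subseteq\sigma\subseteq\{g_1,g_1+1,\dots,g_s,g_s+1\}\cap[p].
\]
Passing to a subset of $\sigma$ either shortens the greedy sequence or moves its entries weakly to the right. Hence, for each $m$, the basis elements with $s\le m$ span a subcomplex $T(p)^{\le m}$. The quotient by it has a finite filtration with one factor for each greedy sequence of length $s>m$.

On free plain modules the map defining $\Delta$ is injective with free cokernel. So the factor belonging to $g_1,\dots,g_s$ is quasi-isomorphic to $h_n(\Sigma\Delta)^sX$ if $g_s<p$, and to $h_n\Delta(\Sigma\Delta)^{s-1}X$ if $g_s=p$. Take a positive integer $m>C+C_1$. By \eqref{eq_decay}, these factors have no homology of weight at least $\mu n-C$. Thus every homology class of $T(p)$ of such a weight is represented by a cycle in $T(p)^{\le m}$. The labels occurring there have at most $2m$ elements.

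\emph{Step 3.} Take $q$ and $\xi_0,\dots,\xi_{2m}$ from Lemma~\ref{lem_fill}. They do not depend on $n$ or $p$. Replacing each label $\sigma$ by $\xi_{|\sigma|}$ commutes with the maps $d_i$, so it defines a chain map $T(p)^{\le m}\to T(q)$. The colimit of $E^a$ is $K$, via the sum of coefficients. So this chain map is compatible with the maps to the colimit of $T$, whose homology is $Q_n(X)$ by the exactness shown in (i).

It follows that every class in $Q_n(X)$ of weight at least $\mu n-C$ comes from $H(T(q))$. Applying an increasing map $[q]\to[p]$, it also comes from $H(T(p))$ for every $p\ge q$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH} M. Aschenbrenner and C. J. Hillar, \emph{Finite generation of symmetric ideals}. Trans. Amer. Math. Soc. \textbf{359} (2007), 5171--5192.

\bibitem{CE} T. Church and J. S. Ellenberg, \emph{Homology of FI-modules}. Geom. Topol. \textbf{21} (2017), 2373--2418.

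\bibitem{Co} D. E. Cohen, \emph{On the laws of a metabelian variety}. J. Algebra \textbf{5} (1967), 267--273.

\bibitem{Ga} K. Ganapathy, \emph{Resolutions of symmetric ideals via stratifications of derived categories}. arXiv:2407.16071.

\bibitem{HaS} M. Haiman and B. Sturmfels, \emph{Multigraded Hilbert schemes}. J. Algebraic Geom. \textbf{13} (2004), 725--769.

\bibitem{HS} C. J. Hillar and S. Sullivant, \emph{Finite Gr\"obner bases in infinite dimensional polynomial rings and applications}. Adv. Math. \textbf{229} (2012), 1--25.

\bibitem{HHLNN} T. Q. Hoa, D. T. Hoang, D. V. Le, H. D. Nguyen, and T. T. Nguyen, \emph{Asymptotic depth of invariant chains of edge ideals}. arXiv:2409.06252.

\bibitem{HNT} D. T. Hoang, H. D. Nguyen, and Q. H. Tran, \emph{Asymptotic regularity of invariant chains of edge ideals}. arXiv:2212.06621.

\bibitem{LNNR1} D. V. Le, U. Nagel, H. D. Nguyen, and T. R\"omer, \emph{Codimension and projective dimension up to symmetry}. Math. Nachr. \textbf{293} (2020), 346--362.

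\bibitem{LNNR2} D. V. Le, U. Nagel, H. D. Nguyen, and T. R\"omer, \emph{Castelnuovo--Mumford regularity up to symmetry}. Int. Math. Res. Not. IMRN 2021, no. 14, 11010--11049.

\bibitem{LN} D. V. Le and H. D. Nguyen, \emph{On regularity and projective dimension of invariant chains of monomial ideals}. arXiv:2206.15141.

\bibitem{Mu} S. Murai, \emph{Betti tables of monomial ideals fixed by permutations of the variables}. Trans. Amer. Math. Soc. \textbf{373} (2020), 7087--7107.

\bibitem{Na} U. Nagel, \emph{Rationality of equivariant Hilbert series and asymptotic properties}. Trans. Amer. Math. Soc. \textbf{374} (2021), 7313--7357.

\bibitem{NR17} U. Nagel and T. R\"omer, \emph{Equivariant Hilbert series in non-Noetherian polynomial rings}. J. Algebra \textbf{486} (2017), 204--245.

\bibitem{NR19} U. Nagel and T. R\"omer, \emph{FI- and OI-modules with varying coefficients}. J. Algebra \textbf{535} (2019), 286--322.

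\bibitem{Pa} K. Pardue, \emph{Deformation classes of graded modules and maximal Betti numbers}. Illinois J. Math. \textbf{40} (1996), 564--585.

\bibitem{Ra} C. Raicu, \emph{Regularity of $\mathfrak S_n$-invariant monomial ideals}. arXiv:1909.04650.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \emph{$\Delta$-sets. I. Homotopy theory}. Quart. J. Math. Oxford (2) \textbf{22} (1971), 321--338.

\bibitem{SS} S. V Sam and A. Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables. II}. Forum Math. Sigma \textbf{7} (2019), e5.

\end{thebibliography}

\end{document}
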